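\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Siegel units and elliptic Soul\'e characters]{A $\mu=0$ theorem for Siegel units and the non-vanishing of elliptic Soul\'e characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

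\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$, let $p$ be any prime, and put $K_\infty=K(E[p^\infty])$. The $p$-power roots of the Siegel units of $E$ define a homomorphism from the absolute Galois group of $K_\infty$ to the even measures on the primitive vectors of the Tate module. By a formula of Nakamura, it describes the Galois action on the metabelian pro-$p$ fundamental group of $E\setminus\{0\}$. We prove that its cokernel is a finitely generated $\BZ_p$-module. This is a genus one counterpart of the Ferrero--Washington theorem, and it needs no hypothesis on the reduction of $E$. We deduce that all but finitely many of the elliptic Soul\'e characters of $E$ are non-trivial, and that the number of independent multiplicative relations among the Siegel units of $E$ of exact level $p^n$ is bounded in $n$.
\end{abstract}

\maketitle
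\tableofcontents

\section{Introduction}

Let $K\subset\BC$ be a number field, let $E/K$ be an elliptic curve without complex multiplication, and let $p$ be any prime number. Choose a uniformization $E(\BC)\simeq\BC/(\BZ\tau+\BZ)$. It identifies the Tate module $T_pE$ with $\BZ_p^2$, the vector $(x,y)$ corresponding to the points $(x\tau+y)/p^n$. Put
$$
K_\infty=K(E[p^\infty]),\qquad X=(\BZ_p^2\setminus p\BZ_p^2)/\{\pm1\},
$$
and let $X_n$ be the image of $X$ in $(\BZ/p^n\BZ)^2/\{\pm1\}$. For $a\in\BQ^2\setminus\BZ^2$, let $g_a$ be the Siegel function, whose definition is recalled in \S2. To a locally constant function $h:X\to\BZ$ we attach the modular unit
\begin{equation}\label{1.1}
u_h=\prod_{a\in X_n}g_{a/p^n}^{\,h(a)},
\end{equation}
where $n\geq2$ is such that $h$ factors through $X_n$. Up to a root of unity, it depends neither on $n$ nor on the choice of representatives. We assume that $E[12]\subset E(K)$, which ensures that $u_h(\tau)\in K_\infty^\times$. Each $\sigma\in\Gal(\ov K/K_\infty)$ then defines a $\BZ_p$-valued measure $\CE(\sigma)$ on $X$ by the rule
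$$
\sigma\bigl(u_h(\tau)^{1/p^k}\bigr)=\zeta_{p^k}^{\int h\,d\CE(\sigma)}\,u_h(\tau)^{1/p^k},\qquad \zeta_{p^k}=e^{2\pi i/p^k},\quad k\geq1.
$$
We write $\fC$ for the cokernel of the continuous homomorphism
$$
\CE:\Gal(\ov K/K_\infty)\longrightarrow\BZ_p[[X]].
$$
Our main result says that $\CE$ is not far from being surjective.

\begin{thm}\label{thm1.1}
For every $E$ without complex multiplication and every prime $p$, the cokernel $\fC$ is a finitely generated $\BZ_p$-module.
\end{thm}

\noindent In genus zero, the same construction with the numbers $1-\zeta_{p^n}^a$ gives measures on $\BZ_p^\times/\{\pm1\}$, which underlie Ihara's universal power series for Jacobi sums \cite{Ih}. There the cokernel is governed by the class numbers of the real cyclotomic fields (see \cite{Co}, \cite{IK}), and its finite generation comes from the theorem of Ferrero and Washington \cite{FW}. Since $X$ has dimension two, Theorem \ref{thm1.1} says more than the vanishing of a $\mu$-invariant: the module $\BZ_p[[X]]$ has the size of a power series ring in two variables over $\BZ_p$, and $\fC$ has codimension at least two. The theorem has the following consequence at finite level.

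\begin{cor}\label{cor1.2}
There is a constant $c$ such that, for all $n\geq2$ and $k\geq1$, the $p^k$-th roots of the numbers $g_{a/p^n}(\tau)$, $a\in X_n$, generate an extension of $K_\infty$ of degree at least $p^{k(\#X_n-c)}$. In particular, these numbers generate a multiplicative group of rank at least $\#X_n-c$.
\end{cor}

The measures $\CE(\sigma)$ arise in the work of Nakamura \cite{Na} on the pro-$p$ fundamental group of $E\setminus\{0\}$. The action of $\sigma\in\Gal(\ov K/K_\infty)$ on its maximal metabelian quotient is encoded by a power series in two variables, going back to Bloch and Tsunogai. By Theorem A of \cite{Na}, this series is given in logarithmic coordinates by
$$
\sum_{k\geq2,\ k\text{ even}}\frac{1}{1-p^k}\sum_{i+j=k}\kappa_{ij}(\sigma)\frac{U_1^iU_2^j}{i!\,j!}.
$$
The coefficients $\kappa_{ij}$ are the \emph{elliptic Soul\'e characters}. They are the Kummer characters of the products of the $g_{(x,y)/p^n}(\tau)^{12x^iy^j}$ over the primitive vectors $(x,y)$ modulo $p^n$, so that
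\begin{equation}\label{1.2}
\kappa_{ij}(\sigma)=24\int_Xx^iy^j\,d\CE(\sigma).
\end{equation}
Nakamura's formula raises the question of which of these characters are non-trivial. We answer it up to finitely many exceptions.

\begin{thm}\label{thm1.3}
Let $E$ be an elliptic curve without complex multiplication over any number field, and let $p$ be any prime. There is an integer $k_0$ such that the characters $\kappa_{ij}$, with $i+j$ even and greater than $k_0$, are linearly independent over $\BZ_p$. In particular, all but finitely many elliptic Soul\'e characters of $E$ are non-trivial.
\end{thm}

\noindent Nakamura \cite{Na} showed that infinitely many of the $\kappa_{ij}$ are non-trivial. For curves with complex multiplication, conditions for non-triviality have been given by Ishii \cite{Is}; see also \cite{GI}. Hilbert's irreducibility theorem produces many curves whose Galois image is as large as that of the universal family (Matsumoto and Tamagawa \cite{MT}), but it gives no information about a prescribed curve. To our knowledge, the statements above were not previously known for an arbitrary curve without complex multiplication. We do not obtain values for $c$ and $k_0$, and we do not decide whether any $\kappa_{ij}$ can actually vanish.

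As in the proofs of $\mu=0$ by Sinnott \cite{Si}, Gillard \cite{Gi} and Schneps \cite{Sch}, the plan is to turn infinitely many congruences between special values into a single congruence for an algebraic function. As in the work of Vatsal \cite{Va} and Hida \cite{Hi}, the special values are taken along a Hecke orbit. Here, however, there is no complex multiplication, and we use no $p$-adic $L$-function. Their place is taken by Serre's open image theorem and Sen's theorem on ramification. If Theorem \ref{thm1.1} failed, these would force one of finitely many modular units to be very close to $1$ at a positive proportion of the curves $p^k$-isogenous to $E$. Such curves accumulate at the Gauss point of the $j$-line, by a theorem of Herrero, Menares and Rivera-Letelier \cite{HMR}, and there the $q$-expansion rules out the congruence.

\section{Siegel units near the Gauss point}

In this section we show that a unit $u_h$ cannot be very close to $1$ on a large part of a Hecke orbit. For $a=(a_1,a_2)\in\BQ^2\setminus\BZ^2$ and $z$ in the upper half plane, put $q=e^{2\pi iz}$, $q_a=e^{2\pi i(a_1z+a_2)}$, and
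\begin{equation}\label{2.1}
g_a(z)=-q^{B_2(a_1)/2}e^{\pi ia_2(a_1-1)}(1-q_a)\prod_{r\geq1}(1-q^rq_a)(1-q^r/q_a),
\end{equation}
where $B_2$ is the second Bernoulli polynomial. We write $\sim$ for equality up to a root of unity. The following facts are classical (see Chapter 2 of \cite{KL}). Up to $\sim$, the function $g_a$ depends only on $\pm a$ modulo $\BZ^2$, and $g_a\circ\alpha\sim g_{a\alpha}$ for $\alpha\in\SL_2(\BZ)$. If $Na\in\BZ^2$, then $g_a$ is a modular unit of level $12N^2$, and the functions $g_a^{12N}$ form a Fricke family of level $N$. Consequently $g_a(\tau)\in K(E[12N^2])$, and
\begin{equation}\label{2.2}
\sigma(g_a(\tau))\sim g_{\sigma a}(\tau)\qquad(\sigma\in\Gal(\ov K/K)),
\end{equation}
where $\sigma$ acts on $a$ through the torsion point $a_1\tau+a_2$ of $E$. Finally, \eqref{2.1} and the distribution relation for $B_2$ give
\begin{equation}\label{2.3}
\prod_{i=0}^{N-1}g_{((a_1+i)/N,\,a_2)}(z)\sim g_a(z/N),\qquad
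\prod_{i=0}^{N-1}g_{(a_1,\,(a_2+i)/N)}(z)\sim g_a(Nz).
\end{equation}
These two identities show that \eqref{1.1} is independent of $n$ up to $\sim$.

Let $X'\subset X$ be the subset where $x$ is a unit, and let $X''$ be its complement. If $h_0$ is an even function on $\BZ_p^\times$ and $\varphi$ is a function on $\BZ_p$, we write $h_0\otimes\varphi$ for the function on $X$ which equals $h_0(x)\varphi(y/x)$ on $X'$ and vanishes on $X''$.

\begin{lem}\label{lem2.1}
Let $h_0$ and $\varphi$ be locally constant with values in $\BZ$, and let $b\in\BZ$, $k\geq0$. Put $\varphi_{b,k}(s)=\varphi((s-b)/p^k)$ for $s\in b+p^k\BZ_p$, and $\varphi_{b,k}(s)=0$ otherwise. Then
$$
u_{h_0\otimes\varphi_{b,k}}(z)\sim u_{h_0\otimes\varphi}\bigl((z+b)/p^k\bigr).
$$
\end{lem}

\begin{proof}
Since $g_{(a_1,a_2)}(z)\sim g_{(a_1,a_2-ba_1)}(z+b)$, we may suppose that $b=0$. Let $h_0$ and $\varphi$ have period $p^r$, with $r\geq2$. Computing \eqref{1.1} with $n=r+k$, we find that the left side is the product of the functions $g_{(x/p^{r+k},\,y/p^r)}(z)^{h_0(x)\varphi(y/x)}$, where $(x,y)$ runs over $(\BZ/p^{r+k}\BZ)^\times\times\BZ/p^r\BZ$ modulo sign. Now collect the factors according to $x$ modulo $p^r$, and apply the first identity of \eqref{2.3} with $N=p^k$.
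\end{proof}

Fix a valuation $v$ of $\ov\BQ\subset\BC$ with $v(p)=1$, and let $\CO$ be its valuation ring. Consider Laurent series in a fractional power of $q$, whose coefficients lie in a number field and have valuations bounded below. For such a series $F$, let $v_q(F)$ be the least valuation of a coefficient. By Gauss's lemma, $v_q$ is a valuation. The next lemma is a variant, at one place and one cusp, of the first coefficient argument used by Kubert and Lang in Chapter 4 of \cite{KL}.

\begin{lem}\label{lem2.2}
If $h$ is not constant modulo $p$, then $v_q(\zeta u_h-1)<p/(p-1)$ for every root of unity $\zeta$.
\end{lem}

\begin{proof}
Let $h$ factor through $X_n$, with $n\geq2$, and put $t=q^{1/p^n}$, $\xi=\zeta_{p^n}$. By \eqref{2.1}, we have $\zeta u_h=cq^\lambda\Pi$ for some $c\in\ov\BQ^\times$ and $\lambda\in\BQ$, where
$$
\Pi=\prod_{a\geq1}P_a,\qquad P_a=\prod_{\substack{b\bmod p^n\\ p\nmid\gcd(a,b)}}(1-\xi^bt^a)^{h(a,b)}.
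$$
These series lie in the group $\CU=1+t\CO[[t]]$. Suppose that the inequality of the lemma is false. Then $\lambda=0$, $v(c-1)\geq p/(p-1)$, and $v_q(\Pi-1)\geq p/(p-1)$. As $v\binom{1/p}{r}\geq-rp/(p-1)$, the binomial series shows that $\Pi\in\CU^p$.

Extend $h$ to $\BZ_p^2\setminus\{0\}$ by the rule $h(px,py)=h(x,y)$. We claim that for every integer $a\geq1$,
\begin{equation}\label{2.4}
\text{the function }b\mapsto h(a,b)\bmod p\text{ on }\BZ_p\text{ has period }p^{n-1}.
\end{equation}
Put $Q_a=\prod_{b=0}^{p^n-1}(1-\xi^bt^a)^{h(a,b)}$. If $p\nmid a$, then $h(a,\cdot)$ has period $p^n$ and $Q_a=P_a$. Suppose that $a=pa'$ and that \eqref{2.4} holds for $a'$. Since $h(a,pb)=h(a',b)$, the function $h(a,\cdot)\bmod p$ again has period $p^n$. Moreover, the product of $1-\xi^bt^{a'}$ over the $p$ classes $b\equiv b'\bmod p^{n-1}$ is $1-\xi^{pb'}t^a$, whence
\begin{equation}\label{2.5}
Q_a\equiv P_aQ_{a'}\pmod{\CU^p}.
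\end{equation}

Assume now that \eqref{2.4} holds for all positive integers less than $a$. Divide the positive integers into chains $a_0,pa_0,p^2a_0,\dots$ with $p\nmid a_0$. In each chain, let $a_1$ be the first member which is at least $a$. By \eqref{2.5}, the product $P_{a_0}P_{pa_0}\cdots P_{a_1}$ is congruent to $Q_{a_1}$ modulo $\CU^p$. Making these finitely many non-trivial replacements in $\Pi$, we obtain an element of $\CU^p$ which is congruent to $Q_a$ modulo $t^{a+1}$. Its $p$-th root in $\CU$ is congruent to $1$ modulo $t^a$, and so a comparison of the coefficients of $t^a$ gives
$$
\sum_{b=0}^{p^n-1}h(a,b)\xi^b\in p\CO\cap\BZ[\xi]=p\BZ[\xi].
$$
Thus $\sum_bh(a,b)T^b$ is divisible modulo $p$ by the cyclotomic polynomial $\sum_{i=0}^{p-1}T^{ip^{n-1}}$. This proves \eqref{2.4} for $a$, and the claim follows by induction.

For all $a\geq1$ and $b\in\BZ_p$, we now have
$$
h(a,b)=h(p^na,p^nb)\equiv h(p^na,0)=h(a,0)\pmod p.
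$$
Applying this with $p^na$ in place of $a$ gives $h(a,0)\equiv h(p^na,1)=h(0,1)$. Hence $h$ is constant modulo $p$, contrary to hypothesis.
\end{proof}

We shall use Theorem C of \cite{HMR}. It implies that for every elliptic curve $E$ over $\BC_p$, whatever its reduction, the uniform probability measures on the Hecke orbits $T_{p^k}(E)$ converge weakly to the Dirac measure at the Gauss point of the Berkovich $j$-line. We need only the following concrete consequence. Let $P\in\ov\BQ[j]$ be non-zero, let $v_G(P)$ be the least valuation of its coefficients, and let $\varepsilon>0$. Then, as $k\to\infty$,
\begin{equation}\label{2.6}
|v(P(j(E/C)))-v_G(P)|<\varepsilon
\end{equation}
for all but $o(p^k)$ of the subgroups $C\subset E$ of order $p^k$.

\begin{prop}\label{prop2.3}
Let $F=\zeta u_h-1$, where $\zeta$ is a root of unity and $h$ is not constant modulo $p$. There is an $\varepsilon>0$ such that the integers $b$ satisfying
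$$
v\bigl(F((\tau+b)/p^k)\bigr)>\frac{p}{p-1}-\varepsilon
$$
lie in $o(p^k)$ residue classes modulo $p^k$, as $k\to\infty$.
\end{prop}

\begin{proof}
Let $F_1,\dots,F_d$ be the distinct functions $F\circ\alpha$ with $\alpha\in\SL_2(\BZ)$. Lemma \ref{lem2.2} applies to each of them, so that $\beta=\max_iv_q(F_i)$ is equal to $p/(p-1)-3\varepsilon$ for some $\varepsilon>0$. Write
$$
\prod_{i=1}^d(T-F_i)=\sum_{i=0}^dR_i(j)T^i,\qquad R_i\in\ov\BQ[j],\quad R_0\neq0.
$$
Because $j\in q^{-1}+\BZ[[q]]$, we have $v_G(R_i)=v_q(R_i(j))$, and therefore $v_G(R_i)\geq v_G(R_0)-i\beta$.

Put $\tau'=(\tau+b)/p^k$. Then $j(\tau')$ is the invariant of $E/\langle\tau'\rangle$, and the subgroups $\langle\tau'\rangle$ of order $p^k$ are distinct for distinct $b$ modulo $p^k$. Outside $o(p^k)$ classes, therefore, \eqref{2.6} holds at $j(\tau')$ for all the non-zero $R_i$. Since $w=F(\tau')$ satisfies $\sum_iR_i(j(\tau'))w^i=0$, there is an $i\geq1$ with
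$$
iv(w)\leq v(R_0(j(\tau')))-v(R_i(j(\tau')))\leq i\beta+2\varepsilon.
$$
Hence $v(w)\leq\beta+2\varepsilon=p/(p-1)-\varepsilon$.
\end{proof}

\section{Invariant spaces of functions on $X$}

This section is purely algebraic. Fix $m\geq4$, and let
$$
H=1+p^mM_2(\BZ_p),\qquad Z=1+p^m\BZ_p\subset H,\qquad\Delta=(\BZ/p^m\BZ)^\times/\{\pm1\}.
$$
For a profinite set $S$, let $C(S)$ be the space of locally constant functions $S\to\BF_p$. The group $H$ preserves $X'$ and $X''$, and so acts on $C(X)=C(X')\oplus C(X'')$. We identify $X'/Z$ with $\Delta\times\BZ_p$ by the coordinates $x$ and $s=y/x$, and $X''/Z$ with $\Delta\times p\BZ_p$ by the coordinates $y$ and $s'=x/y$. In both cases $H$ acts trivially on $\Delta$, and by isometric fractional linear transformations on the second factor. More precisely, for $\sigma\in H$ and $s_1,s_2\in\BZ_p$ we have
\begin{equation}\label{3.1}
\sigma s_1\equiv s_1\bmod p^m,\qquad\sigma s_1-\sigma s_2\in(s_1-s_2)(1+p^m\BZ_p).
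\end{equation}
Our goal is the following statement.

\begin{prop}\label{prop3.1}
Let $W$ be an infinite $H$-stable subspace of $C(X)$. After replacing the coordinates $(x,y)$ by $(y,-x)$ if necessary, there are a non-zero function $h_0:\Delta\to\BF_p$ and a coset $B$ of $p^m\BZ_p$ in $\BZ_p$ such that $h_0\otimes\varphi\in W$ for every $\varphi\in C(\BZ_p)$ supported in $B$.
\end{prop}

Put $\gamma=1+p^m$. We shall use the following elements of $H$:
$$
U(x,y)=(x,y+p^mx),\qquad U'(x,y)=(x+p^my,y),\qquad D(x,y)=(x,\gamma y).
$$

\begin{lem}\label{lem3.2}
The space $W^Z$ is infinite.
\end{lem}

\begin{proof}
Suppose not. By Nakayama's lemma, the Pontryagin dual of $W$ is then finitely generated over the discrete valuation ring $\BF_p[[Z]]$. As it is infinite, its quotient $Q$ by its torsion submodule is free of positive rank, and $H$ acts $\BF_p[[Z]]$-linearly on $Q$. The relation $DUD^{-1}=U^\gamma$ shows that the eigenvalues of $U$ on $Q$ are roots of unity. Since the characteristic is $p$, the action of $U$ has finite order. The same is true of $U'$, because $D^{-1}U'D=U'^\gamma$. Any positive powers of $U$ and $U'$ topologically generate an open subgroup of $\SL_2(\BZ_p)$, and such a subgroup has finitely many orbits on $X$. As $Q$ is a quotient of $\BF_p[[X]]$, it follows that $Q$ is finite, which is absurd.
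\end{proof}

\begin{lem}\label{lem3.3}
At least one of $V'=W^Z\cap C(X')$ and $V''=W^Z\cap C(X'')$ is infinite.
\end{lem}

\begin{proof}
For $n\geq m$, let $V_n$ consist of the functions in $W^Z$ which depend on $s$ and $s'$ only modulo $p^n$. It is finite and stable under $H$. Let $U_n$ and $U_n'$ be the $p^{n-m}$-th powers of $U$ and $U'$. Then $U_n$ translates $s$ by $p^n$ and fixes $s'$ modulo $p^{n+2}$, while $U_n'$ translates $s'$ by $p^n$ and fixes $s$ modulo $p^n$.

Take $h\in V_{n+1}$. Then $(U_n-1)h\in V'$. If this element vanishes, then $(U_n'-1)h\in V''$, and if the latter also vanishes, then $h\in V_n$. Therefore
$$
\dim V_{n+1}\leq\dim V_n+\dim V'+\dim V''.
$$
If $V'$ and $V''$ were both finite, we would have $\dim V_n=O(n)$.

On the other hand, by Lemma \ref{lem3.2} there are infinitely many $n$ for which there exists $h\in V_{n+1}\setminus V_n$. For such an $h$, one of
$$
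(U-1)^{p^{n-m}}h=(U_n-1)h,\qquad(U'-1)^{p^{n-m}}h=(U_n'-1)h
$$
is non-zero. Since $U-1$ and $U'-1$ are nilpotent on $V_{n+1}$, this gives $\dim V_{n+1}>p^{n-m}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3.1}]
The change of coordinates in the statement normalizes $H$ and carries $X''$ into $X'$. We may thus suppose that $V'\subset C(\Delta\times\BZ_p)$ is infinite. Write $\BF_p[[\BZ_p]]=\BF_p[[t-1]]$, where $t^s$ is the Dirac measure at $s$, and put $R=\BF_p[[t^{p^m}-1]]$. The dual $\BF_p[[\Delta\times\BZ_p]]$ of $C(\Delta\times\BZ_p)$ is a free $R$-module on the Dirac measures $e_{\omega,a}$ at the points $(\omega,a)$, with $\omega\in\Delta$ and $0\leq a<p^m$. The summand $Re_{\omega,a}$ consists of the measures supported on $\{\omega\}\times(a+p^m\BZ_p)$. The element $U$ acts as multiplication by $t^{p^m}$, and $D$ acts through the automorphism $t\mapsto t^\gamma$ of $\BF_p((t-1))$, which we also call $D$.

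Let $N$ be the annihilator of $V'$. It is an $R$-submodule of infinite index, and $DN=N$. Hence there is a non-zero $R$-linear form $\ell$, with values in the fraction field of $R$, which vanishes on $N$. Choose one for which as few as possible of the $c_{\omega,a}=\ell(e_{\omega,a})$ are non-zero, and scale it so that some $c_{\omega_0,a_0}$ is $1$. The form $D\circ\ell\circ D^{-1}$ also vanishes on $N$, and it sends $e_{\omega,a}$ to $t^{a(1-\gamma)}D(c_{\omega,a})$. By minimality, it is equal to $t^{a_0(1-\gamma)}\ell$. In other words, every $c_{\omega,a}t^{a_0-a}$ is fixed by $D$.

The fixed field of $D$ in $\BF_p((t-1))$ is $\BF_p$, because $D$ has infinite order, while $\BF_p((t-1))$ is a finite extension of every closed subfield other than $\BF_p$. Thus $c_{\omega,a}\in\BF_p\,t^{a-a_0}$. As $c_{\omega,a}$ lies in the fraction field of $R$, it vanishes for $a\neq a_0$, and $h_0(\omega)=c_{\omega,a_0}$ belongs to $\BF_p$. With $B=a_0+p^m\BZ_p$, the vanishing of $\ell$ on $N$ now says that $N$ annihilates $h_0\otimes\varphi$ whenever $\varphi$ is supported in $B$. By duality, these functions lie in $V'$.
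\end{proof}

\section{Ramification in the tower of cyclic isogenies}

Enlarging $K$ can only shrink the image of $\CE$, so it suffices to prove Theorem \ref{thm1.1} after a finite extension of $K$. By Serre's open image theorem \cite{Se}, we can therefore replace $K$ by $K(E[p^m])$ for some large $m\geq4$, and assume from now on that
$$
\Gal(K_\infty/K)=H=1+p^mM_2(\BZ_p).
$$
For $b\in\BZ_p$ and $n\geq m$, let $H_{b,n}$ be the stabilizer in $H$ of the ball $b+p^n\BZ_p$ in the coordinate $s$, and let $L_{b,n}$ be its fixed field. This is the field of definition of the cyclic subgroup of $E[p^n]$ generated by $(1,b)$.

\begin{lem}\label{lem4.1}
Let $B$ be a coset of $p^m\BZ_p$ in $\BZ_p$. There are a ball $B_0=b_0+p^{n_0}\BZ_p\subset B$, and real numbers $\delta_n\geq0$ for $n>n_0$, with
$$
\limsup_{n\to\infty}\delta_n\geq\frac1{p-1},
$$
such that the following holds. For each $b\in B_0$ and $n>n_0$, some $\sigma\in H_{b,n-1}\setminus H_{b,n}$ satisfies $v(\sigma\eta/\eta-1)\geq\delta_n$ for all $\eta\in L_{b,n}^\times$.
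\end{lem}

\begin{proof}
Let $I\subset H$ be the inertia group at $v$. Choose a lattice $\fg$ in its Lie algebra such that the $I(k)=\exp(p^k\fg)$, $k\geq0$, are open uniform subgroups of $I$. The Hodge--Tate weights of $T_pE$ are distinct, so $\fg$ contains a non-scalar matrix $\theta$. Choose $b_0\in B$ such that $(1,b_0)$ is not an eigenvector of $\theta$. The map $r\mapsto\exp(r\theta)b_0$ then has non-zero derivative at $0$. Hence there is an $n_0\geq m$ with
\begin{equation}\label{4.1}
I(k)\,b_0\supset b_0+p^{k+n_0}\BZ_p\qquad(k\geq0).
\end{equation}
In particular, $B_0=b_0+p^{n_0}\BZ_p$ lies in a single orbit of $I$. As $I$ preserves $v$, it is enough to treat $b=b_0$.

Let $\Phi$ be the completion of the maximal unramified extension of $K_v$, let $e$ be its absolute ramification index, and put $\Phi_n=\Phi L_{b_0,n}$. By \eqref{4.1}, the extension $\Phi_n/\Phi_{n-1}$ has degree $p$ for $n>n_0$. It is totally ramified, and it is cyclic because $I$ is a pro-$p$ group.

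Write $I^r$ for the ramification groups of $I$ in the upper numbering. Sen's theorem \cite{Sen} provides a constant $c_1$ with $I^{ke+c_1}\subset I(k)\subset I^{ke-c_1}$ for all large $k$. In view of \eqref{4.1}, there is a constant $c_2$ such that, for all $r\geq0$, the size $N_n(r)$ of the $I^r$-orbit of $b_0$ in $\BZ/p^n\BZ$ is at least $p^{n-r/e-c_2}$. The formula for the different in terms of the upper numbering (Lemma 2.1 of \cite{CG}) now gives
\begin{equation}\label{4.2}
v(\fD_{\Phi_n/\Phi})=\frac1e\int_{-1}^\infty\Bigl(1-\frac1{N_n(r)}\Bigr)dr\geq n-c_2-\frac1{\log p}.
\end{equation}

Let $t_n$ be the ramification break of $\Phi_n/\Phi_{n-1}$, let $e_n$ be the absolute ramification index of $\Phi_n$, and put $\delta_n=t_n/e_n$. Then $v(\fD_{\Phi_n/\Phi_{n-1}})=(p-1)(\delta_n+1/e_n)$. Since $e_n\to\infty$, the assertion about $\limsup\delta_n$ follows from \eqref{4.2} and the transitivity of the different. Finally, let $\sigma\in I$ induce a generator of $\Gal(\Phi_n/\Phi_{n-1})$. By the definition of $t_n$, we have $v(\sigma\eta/\eta-1)\geq\delta_n$ when $\eta$ is a unit or a uniformizer of $\Phi_n$, and hence for all $\eta\in\Phi_n^\times$.
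\end{proof}

The next lemma will allow us to descend $p$-th roots from $K_\infty$ to $L_{b,n}$. Its use of a homothety is familiar from the Kummer theory of abelian varieties (see \cite{Ri}). Let $\mu$ denote the group of all roots of unity in $K_\infty$.

\begin{lem}\label{lem4.2}
There is a power $M>1$ of $p$ such that, for all $b$ and $n$, the group $H^1(H_{b,n},\mu)$ is killed by $M$ and is generated by four elements. Moreover, $[L_{b,n}\cap K^{\mathrm{ab}}:K]$ is bounded independently of $b$ and $n$.
\end{lem}

\begin{proof}
As $H_{b,n}$ is a pro-$p$ group, we may replace $\mu$ by $\mu_{p^\infty}$. The central element $\gamma\in Z\subset H_{b,n}$ acts on $\mu_{p^\infty}$ by its determinant $\gamma^2$, so $\gamma^2-1$ kills the cohomology. The group $H$ is uniform of dimension $4$, and so each of its closed subgroups has four topological generators (Theorem 3.8 of \cite{DDMS}). The group of cocycles thus embeds in $(\BQ_p/\BZ_p)^4$, which proves the first assertion. For the second, the Galois group of $L_{b,n}\cap K^{\mathrm{ab}}$ over $K$ is a quotient of $H/Z\ov{[H,H]}$. This is finite, since $\ov{[H,H]}$ is open in $\SL_2(\BZ_p)$.
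\end{proof}

\section{Finite generation of the cokernel}

We can now prove Theorem \ref{thm1.1}. By Kummer theory, the Pontryagin dual of $\fC/p\fC$ is
$$
W=\{h\in C(X):u_h(\tau)\in(K_\infty^\times)^p\}.
$$
Here $u_h$ is formed with any locally constant lift of $h$ to $\BZ$. The ambiguity by roots of unity is harmless because $\mu$ is $p$-divisible. By Nakayama's lemma, we have to show that $W$ is finite.

Suppose that it is infinite. By \eqref{2.2}, the space $W$ is stable under $H$, so Proposition \ref{prop3.1} applies. The change of coordinates allowed there amounts to replacing $\tau$ by $-1/\tau$. Let $h_0$ and $B$ be as in that proposition, and lift $h_0$ to a function $\Delta\to\BZ$. Let $B_0$, $n_0$ and $\delta_n$ be as in Lemma \ref{lem4.1}.

\begin{lem}\label{lem5.1}
There is a finite set $\Sigma$ of functions of the form $\zeta u_h-1$, with $\zeta$ a root of unity and $h$ not constant modulo $p$, which has the following property. For every $n\geq n_0+4$ and every integer $b\in B_0$, some $F\in\Sigma$ satisfies
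$$
v\bigl(F((\tau+b)/p^{n-4})\bigr)\geq\min(p\delta_n,\,1+\delta_n).
$$
\end{lem}

\begin{proof}
Put $k=n-4$, $\tau'=(\tau+b)/p^k$ and $L=L_{b,n}$. Consider the five functions
$$
f_i=h_0\otimes\one_{b+ip^k+p^n\BZ_p}\qquad(0\leq i\leq4).
$$
Their reductions modulo $p$ lie in $W$, because the five balls lie in $B$. Since $m\geq4$, it follows from \eqref{3.1} that every $\sigma\in H$ satisfies
\begin{equation}\label{5.1}
\sigma s\equiv s+(\sigma b-b)\pmod{p^n}\qquad(s\in b+p^k\BZ_p).
\end{equation}
In particular, $H_{b,n}$ fixes each $f_i$.

Let $A=K_\infty^\times/\mu$. By \eqref{2.2}, the map sending $h$ to the class of $u_h(\tau)$ in $A$ is an $H$-equivariant homomorphism. Write the class of $u_{f_i}(\tau)$ as $\eta_i^p$, with $\eta_i\in A$. As $A$ is torsion free, $\eta_i$ is fixed by $H_{b,n}$. We have an exact sequence
$$
L^\times\longrightarrow A^{H_{b,n}}\stackrel{\partial}{\longrightarrow}H^1(H_{b,n},\mu).
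$$
By Lemma \ref{lem4.2}, the kernel of the map $(c_i)\mapsto\partial(\prod\eta_i^{c_i})$ on $\BZ^5$ contains $M\BZ^5$, and is not contained in $p\BZ^5$. So there are integers $0\leq c_i<M$, not all divisible by $p$, and an element $\eta\in L^\times$, such that
$$
\eta^p\sim u_f(\tau),\qquad f=\sum_{i=0}^4c_if_i.
$$

Now take $\sigma$ as in Lemma \ref{lem4.1}. We have $\sigma b\equiv b+\nu p^{n-1}\bmod p^n$ with $1\leq\nu\leq p-1$. By \eqref{5.1}, and in the notation of Lemma \ref{lem2.1},
$$
\sigma f-f=h_0\otimes\varphi_{b,k},\qquad\text{where }\varphi=\sum_{i=0}^4c_i\bigl(\one_{i+\nu p^3+p^4\BZ_p}-\one_{i+p^4\BZ_p}\bigr).
$$
The ten balls occurring in $\varphi$ are distinct, since $p^3>4$. Thus $h=h_0\otimes\varphi$ is non-zero modulo $p$, and it is not constant modulo $p$ because it vanishes on $X''$. There are only finitely many possibilities for $h$ as $b$ and $n$ vary, and for each of them we fix one choice of $u_h$. By \eqref{2.2} and Lemma \ref{lem2.1},
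\begin{equation}\label{5.2}
(\sigma\eta/\eta)^p=\zeta\,u_h(\tau')
\end{equation}
for some root of unity $\zeta$. Since $v(\sigma\eta/\eta-1)\geq\delta_n$, the binomial theorem gives the required inequality for $F=\zeta u_h-1$.

It remains to see that there are only finitely many possibilities for $\zeta$. Each of our finitely many $u_h$ is integral over $\BQ[j]$, and $j(\tau')\in L$ because $H_{b,n}$ preserves the subgroup $\langle\tau'\rangle$ of $E$. Hence \eqref{5.2} bounds $[L(\zeta):L]$. By Lemma \ref{lem4.2}, the degree
$$
[K(\zeta):K]=[L(\zeta):L]\,[L\cap K(\zeta):K]
$$
is also bounded independently of $b$ and $n$, and the lemma is proved.
\end{proof}

Choose $\varepsilon>0$ small enough for Proposition \ref{prop2.3} to hold for every $F\in\Sigma$. By Lemma \ref{lem4.1}, there are infinitely many $n$ with
$$
\min(p\delta_n,\,1+\delta_n)>\frac p{p-1}-\varepsilon.
$$
For these $n$, and $k=n-4$, Lemma \ref{lem5.1} and Proposition \ref{prop2.3} show that the integers in $B_0$ lie in $o(p^k)$ classes modulo $p^k$. But they fill $p^{k-n_0}$ classes. This contradiction shows that $W$ is finite, and Theorem \ref{thm1.1} follows.

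\section{Proof of Corollary \ref{cor1.2} and Theorem \ref{thm1.3}}

Suppose that $\fC$ is generated over $\BZ_p$ by $c$ elements. The Galois group of the extension in Corollary \ref{cor1.2} is the image of $\CE$ in $(\BZ/p^k\BZ)[X_n]$. The corresponding cokernel is a quotient of $\fC/p^k\fC$, and so has order at most $p^{kc}$. This gives the bound for the degree. If the numbers $g_{a/p^n}(\tau)$ generate a group of rank $r$, then the same degree is at most $p^{kr}$, because $\mu$ is $p$-divisible. Hence $r\geq\#X_n-c$, and the corollary is proved.

For Theorem \ref{thm1.3} we may assume that $E[12]\subset E(K)$, since characters which are linearly independent on a subgroup are linearly independent on the whole group. The continuous functions $X\to\BQ_p$ whose integral against every $\CE(\sigma)$ vanishes form the space of continuous homomorphisms $\fC\to\BQ_p$. By Theorem \ref{thm1.1}, this space has finite dimension. An even polynomial in $x$ and $y$ is determined by the function which it induces on $X$. Consequently, the even polynomials $P$ with $\int_XP\,d\CE(\sigma)=0$ for all $\sigma$ have degree at most some integer $k_0$. By \eqref{1.2}, a non-trivial linear relation among the $\kappa_{ij}$ with $i+j>k_0$ would give such a polynomial of degree greater than $k_0$. So no such relation exists, which proves Theorem \ref{thm1.3}.

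\end{document}
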